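\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\diamondsuit$\medskip}

\begin{document}
\title{A short proof of the scaling and mixing rates\\
for systems with finite ergodic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of Isola's theorem on shift-invariant measures of
ergodic degree $d$: the scaling rate is of order $n^{d}$ when $-1<d\le0$, and
the mixing rate is asymptotic to the tail of the first passage time, of order
$n^{-d}$, when $d>0$. Repeated differentiation of a generating function shows
that, for every $d$, the renewal operators differ from a scalar renewal
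sequence by $O(n^{-1+\epsilon})$. For $d>0$ an exact quadratic identity then
gives the rate, with Gou\"ezel's error term. The original statement needs two
corrections, concerning the tail and the test sets, and we show that it is
false without either.
\end{abstract}

\section{Introduction}

Gibbs measures of H\"older potentials on a finite full shift mix exponentially
fast. If the potential becomes H\"older only after inducing, as for interval
maps with an indifferent fixed point, the rate is set by the first passage
time $\tau$ to the inducing set. Isola \cite{Is} measures the integrability of
$\tau$ by a number $d>-1$, the {\sl ergodic degree}. His main result
(Theorems 3 and 4 there) says that the system has the same asymptotics as the
renewal process with the same law of $\tau$. This gives a scaling rate of order
$n^d$ when the invariant measure is infinite ($d\le0$), and an exact mixing
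rate of order $n^{-d}$ when it is finite ($d>0$).

The proof in \cite{Is} studies the derivatives of a pressure function and then
appeals to scalar renewal theory. The other proofs we know treat one regime at
a time. For finite measure, Sarig \cite{Sa1} and Gou\"ezel \cite{Go1} extend
the scalar theory (see \cite{Ro}) to operators, using spectral perturbation,
Wiener's lemma and an expansion around a polynomial approximation. For infinite
measure and regularly varying tails, Melbourne and Terhesiu \cite{MT} cover
$d>-1/2$, following \cite{GL}. Gou\"ezel \cite{Go2} reaches all $d<0$ by local
limit and local large deviation estimates, following \cite{Do}; see also
\cite{DN}. Under finer assumptions on the tail, Terhesiu \cite{Te} obtains
expansions with error $1/n$ up to logarithms. These works also cover systems
not considered here.

Our proof quotes only the existence of the Gibbs measure of the induced map,
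which is needed to state the theorem. It uses no perturbation of eigenvalues,
Wiener lemma, limit theorem, regular variation or scalar renewal theorem.
There are two main steps. The first is an induction in which a product of
generating functions is differentiated until Cauchy's estimate becomes sharp.
The second splits each orbit at the middle time. This gives a quadratic
identity in which the leading term of the correlation appears explicitly.

The renewal operators come from \cite{Sa1,Is}, and the plan of comparing them
with the scalar sequence is Isola's. Differentiating the renewal equation is a
classical device (see \cite{CNW}, and \cite{Go1,Te} for operators), and the
quadratic identity is a centred Chapman--Kolmogorov equation. We have not found
the induction, or this use of the identity, in the literature.

As printed, the theorem of \cite{Is} is false in two respects. For $d\ne0$ its
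conclusion implies a lower bound on the tail of $\tau$ which does not follow
from its hypotheses. We assume exactly that bound. It is also stated for
arbitrary Borel sets on which $\tau$ is bounded, and in that generality it
fails for every system. As in \cite{Sa1,Go1}, we ask the indicator of the set
to be Lipschitz.

Section 2 contains the setting and the statement. Section 3 reduces the problem
to renewal operators, and Section 4 compares these with the Markov
approximation. Sections 5 and 6 deduce the scaling and the mixing rate. The
Appendix, which the proof does not use, justifies the two corrections.

\section{Inducing, invariant measure and ergodic degree}

Let $T$ be the shift on $\Omega=\{0,1\}^{\N_0}$. Put
$\tau(\omega)=1+\inf\{i\ge0:\omega_i=1\}$ and $A_j=\{\tau=j\}$. Writing the
letter $j$ for the block $0^{j-1}1$, we identify the sequences having
infinitely many $1$'s with $\Sigma=\N^{\N_0}$. Then $T(1x)=x$,
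$T(jx)=(j-1)x$ for $j\ge2$, and $S=T^\tau$ is the shift on $\Sigma$.

Fix $0<\theta<1$ and set $d_\theta(x,y)=\theta^{\min\{k:\,x_k\ne y_k\}}$. Let
$\F$ be the space of Lipschitz functions on $\Sigma$, with norm
$\|f\|=|f|_\infty+|f|_\theta$, where $|f|_\theta$ is the Lipschitz constant.
A potential $V:\Omega\to\mathbb R$ has the induced version
$W(jx)=\sum_{i=1}^jV(ix)$. We need only the following part of the assumptions
of \cite{Is}.

\medskip\noindent{\bf PROPERTIES.}
\begin{enumerate}
\item $V\le0$;
\item $\sum_j\sup_xe^{W(jx)}<\infty$;
\item $|W(jx)-W(jy)|\le C\,d_\theta(x,y)$ for all $j,x,y$.
\end{enumerate}

Let $\mathcal Mf(x)=\sum_je^{W(jx)}f(jx)$. Under Properties 2 and 3, the
Ruelle--Perron--Frobenius theorem for the countable full shift \cite{MU,Sa2}
provides $\lambda>0$, a function $h\in\F$ with $\inf h>0$, and a probability
$\nu$, such that $\mathcal Mh=\lambda h$, $\mathcal M^*\nu=\lambda\nu$ and
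$\nu(h)=1$. Put
\[
\rho=h\nu,\qquad p_n=\rho(A_n),\qquad t_n=\rho(\tau>n),\qquad
\mu(E)=\sum_{k\ge0}\rho\bigl(T^{-k}E\cap\{\tau>k\}\bigr).
\]
The measure $\mu$ is $T$-invariant and $\mu(A_n)=t_{n-1}$. Its total mass is
$M=\sum np_n=\sum_{n\ge0}t_n$. The system has {\sl ergodic degree} $d$ if
$\sum n^{d+1}p_n=\infty$ while $\sum n^{d+1-\epsilon}p_n<\infty$ for all
$\epsilon>0$. Then $d>-1$, and $M<\infty$ exactly when $d>0$, in which case we
set $\hat\mu=\mu/M$.

The {\sl Markov approximation} is the random walk from $0$ with independent
steps of law $(p_j)$. Let $a_n$ be the probability that it visits $n$. With
$p(z)=\sum p_jz^j$ we have
\begin{equation}\label{scalar}
A(z):=\sum_{n\ge0}a_nz^n=\frac1{1-p(z)},\qquad \sum_{i=0}^nt_i\,a_{n-i}=1 .
\end{equation}

Call a set $E$ {\sl admissible} if $\mu(E)>0$, $\tau$ is bounded on $E$, and
$1_E\in\F$. Every nonempty finite union of cylinders of $\Omega$ avoiding
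$0^\infty$ is admissible. The {\sl scaling rate} of $E$ and, for $d>0$, its
{\sl mixing rate} are
\[
\sigma_n(E)=\frac{\mu(E\cap T^{-n}E)}{\mu(E)^2},\qquad
\mu_n(E)=\frac{\hat\mu(E\cap T^{-n}E)-\hat\mu(E)^2}{\hat\mu(E)^2}
=M\sigma_n(E)-1 .
\]

We write $x_n\lesssim y_n$ if $x_n\le C_\epsilon n^\epsilon y_n$ for
{\sl every} $\epsilon>0$. For functions on the unit disk, $n^\epsilon$ is
replaced by $|1-z|^{-\epsilon}$. As in \cite{Is}, $x_n\approx y_n$ means
$x_n\lesssim y_n\lesssim x_n$, and $x_n\sim y_n$ means $x_n/y_n\to1$.

\begin{theorem}\label{main}
Let $V$ have Properties 1--3 and let $(\Omega,T,\mu)$ have ergodic degree $d$.
If $d\ne0$, assume that
\begin{equation}\label{T}
t_n\gtrsim n^{-d-1}.\tag{T}
\end{equation}
Then the following holds for every admissible set $E$.
\begin{enumerate}
\item If $-1<d\le0$, then $\sigma_n(E)\sim a_n\approx n^d$. Moreover
$|\sigma_n(E)-a_n|\lesssim n^{-1}$.
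\item If $d>0$, then $\mu_n(E)\sim Ma_n-1\sim\hat\mu(\tau>n)\approx n^{-d}$.
Moreover $|\mu_n(E)-\hat\mu(\tau>n)|\lesssim n^{-d-\min(d,1)}$.
\end{enumerate}
\end{theorem}

The case $E=A_1$ is Theorem 3 of \cite{Is}, and the general case gives Lemma 2
and Theorem 4 there. The interval maps treated in that paper have
$p_n\sim cn^{-d-2}$, so they satisfy (T). The hypotheses of
Theorem \ref{main} are in force in Sections 3--6.

\section{An operator-valued renewal sequence}

For a word $\eta\in\N^r$, $r\ge0$, let $[\eta]$ be its cylinder and $s(\eta)$
the sum of its letters. Define
\[
R_\eta f(x)=w_\eta(x)f(\eta x),\qquad
w_\eta(x)=\frac{h(\eta x)}{\lambda^rh(x)}\exp\sum_{k<r}W(S^k(\eta x)).
\]
Then $R_{\eta\xi}=R_\xi R_\eta$, $\sum_{\eta\in\N^r}w_\eta=1$ and
$\rho(R_\eta f)=\int_{[\eta]}f\,d\rho$. By Property 3, $|\log w_\eta|_\theta$
is bounded uniformly in $\eta$. Since $\rho(w_\eta)=\rho[\eta]$, there is
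$K>1$ such that
\begin{equation}\label{dist}
K^{-1}\rho[\eta]\le w_\eta\le K\rho[\eta],\qquad
|w_\eta|_\theta\le K\rho[\eta],\qquad \|R_\eta\|\le2K\rho[\eta].
\end{equation}
In particular $p_j$ is comparable to $e^{W(jx)}$, which is nonincreasing in $j$
by Property 1. Together with Markov's inequality and the resulting bound
$np_{2n}\le Ct_n$, this gives
\begin{equation}\label{upper}
p_k\le Cp_j\quad(k\ge j),\qquad t_n\lesssim n^{-d-1},\qquad
p_n\lesssim n^{-d-2}.
\end{equation}
Moreover, along any set of integers $n$,
\begin{equation}\label{lower}
t_n\gtrsim n^{-d-1}\quad\Longrightarrow\quad p_n,\ p_{n+1}\gtrsim n^{-d-2}.
\end{equation}
Indeed, $t_n\le Cn^{1+\delta}p_{n+1}+t_{\lfloor n^{1+\delta}\rfloor}$ for each
$\delta>0$, and the last term is eventually less than $t_n/2$.

Put $Pf=\rho(f)1$ and $U_n=\sum_{s(\eta)=n}R_\eta$, so that $U_0=I$ and $U_n=0$
for $n<0$. The cylinders in this sum are disjoint, so $\|U_n\|\le2K$. Removing
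the last or the first letter gives
\begin{equation}\label{ren}
U_n=\sum_{j\ge1}R_jU_{n-j}=\sum_{j\ge1}U_{n-j}R_j\qquad(n\ge1).
\end{equation}
Hence $U(z):=\sum U_nz^n=(I-R(z))^{-1}$ for $|z|<1$, where
$R(z)=\sum R_jz^j$. Writing $R=R(1)$, we have $RP=PR=P$ and $PR_jP=p_jP$.

\begin{lemma}\label{reduce}
Suppose that $\|U_n-\gamma_nP\|\lesssim n^{-\kappa}$ for some scalars
$\gamma_n$ and some $\kappa>0$. Then
$|\gamma_n-\gamma_{n-1}|\lesssim n^{-\kappa}$. Moreover, for admissible $E$
and fixed $N$,
\[
|\mu(E\cap T^{-n}F)-\gamma_n\,\mu(E)\mu(F)|\lesssim n^{-\kappa}
\]
uniformly over Borel sets $F\subset\{\tau\le N\}$.
\end{lemma}

\pf The function $\varphi=1_{A_1}/(w_1\circ S)\in\F$ has $R_1\varphi=1$ and
$R_j\varphi=0$ for $j>1$. So $\rho(\varphi)=1$ and $U_n\varphi=U_{n-1}1$, which
proves the first claim.

For the second we may assume $E\subset A_\ell$ and $F\subset A_m$. Put
$D_\ell=\sum_{j\ge\ell}w_j$. For $B\subset A_\ell$ the definition of $\mu$
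reads $\mu(B)=\int D_\ell(x)1_B(\ell x)\,d\rho(x)$. Let
$f(x)=D_\ell(x)1_E(\ell x)$ and $g(y)=1_F(my)$, so that $f\in\F$,
$\rho(f)=\mu(E)$ and $\rho(gD_m)=\mu(F)$. For $n\ge\ell$ we have
$T^n(\ell x)=my$ exactly when $x=\eta jy$ with $j\ge m$ and
$s(\eta)+j=n':=n-\ell+m$. Therefore
\[
\mu(E\cap T^{-n}F)=\rho\Bigl(g\sum_{j\ge m}R_jU_{n'-j}f\Bigr)
=\rho\Bigl(g\Bigl[U_{n'}f-\sum_{j<m}R_jU_{n'-j}f\Bigr]\Bigr).
\]
The bracket has $m$ terms. Up to an error $\lesssim n^{-\kappa}$ it equals
$\gamma_n\rho(f)(1-\sum_{j<m}w_j)=\gamma_n\mu(E)D_m$. \eop

The next lemma is the usual spectral gap and aperiodicity (compare \cite{AD}).
We include a proof by Doeblin's argument.

\begin{lemma}\label{gap}
The series $Z=\sum_{k\ge0}(R^k-P)$ converges in norm. For $0<\delta<1$, $U(z)$
is bounded on $\{|z|<1,\ |1-z|\ge\delta\}$.
\end{lemma}

\pf We use the equivalent norm $\max(|f|_\infty,|f|_\theta/2K)$. It suffices to
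show that, for some $r$, $R^r$ is a strict contraction of $\ker P$, and
$R(z)^r$ is a strict contraction of $\F$, uniformly for the given $z$. Let $f$
have norm at most $1$. By (\ref{dist}), the function
\[
R(z)^rf(x)=\sum_{\eta\in\N^r}z^{s(\eta)}w_\eta(x)f(\eta x),\qquad |z|\le1,
\]
has Lipschitz constant at most $K+2K\theta^r\le3K/2$ for large $r$. It remains
to bound its supremum.

If $\rho(f)=0$, then $|\sum_\eta\rho[\eta]f(\eta x)|\le2K\theta^r$. Splitting
off $K^{-1}\rho[\eta]$ from each weight gives
$|R^rf|\le1-K^{-1}+2\theta^r$.

If $|1-z|\ge\delta$, then $|1+z|\le\sqrt{4-\delta^2}$. The words $1\dots11$ and
$1\dots12$ have weights at least some $c_r>0$, and their sums differ by one.
Splitting off $c_r$ from these two weights gives
\[
|R(z)^rf|\le1-2c_r+c_r\bigl(\sqrt{4-\delta^2}+2K\theta^{r-1}\bigr).
\]
Both bounds are less than $1$ for large $r$. \eop

\section{Comparison with the Markov approximation}

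Put $\alpha=\min(1,d+1)\in(0,1]$. By (\ref{upper}) and (\ref{lower}),
\begin{equation}\label{alpha}
p_n\lesssim n^{-1-\alpha},\qquad t_n\lesssim n^{-\alpha},\qquad
\sum_{j\le n}jp_j\gtrsim n^{1-\alpha}.
\end{equation}
The last bound uses (T) when $d<0$ and is trivial when $d\ge0$. Let
$\Delta(z)=U(z)-A(z)P$. Estimates like the following one are obtained in
\cite{Is,MT} from the leading eigenvalue of $R(z)$. We use an explicit
approximate inverse instead.

\begin{lemma}\label{res}
For $|z|<1$ we have $|A(z)|\lesssim|1-z|^{-\alpha}$ and
$\|\Delta(z)\|\lesssim1$.
\end{lemma}

\pf Let $b=|1-p(z)|$. Since $|1-\zeta|^2\le2\,{\rm Re}(1-\zeta)$ for
$|\zeta|\le1$,
\begin{equation}\label{re}
\sum_jp_j|1-z^j|^2\le2b .
\end{equation}
The term $j=1$ and Lemma \ref{gap} prove both claims away from $z=1$. Near
$z=1$, let $n=\lfloor1/|1-z|\rfloor$. For $j\le n$ we have
${\rm Re}(1+z+\dots+z^{j-1})\ge j/2$, because $|1-z^i|\le i/n$. Hence, by
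(\ref{re}) and the Cauchy--Schwarz inequality,
\[
\frac{|1-z|}2\sum_{j\le n}jp_j\le\Bigl|\sum_{j\le n}p_j(1-z^j)\Bigr|
\le b+\sum_{j>n}p_j|1-z^j|\le b+\sqrt{2bt_n}.
\]
By (\ref{alpha}) this forces $b\gtrsim n^{-\alpha}$, which is the first claim.

Now put $Y=R-R(z)$ and $G=Z(I-AYP)$, where $A=A(z)$. We have
\[
\|Y\|\le2K\sum_jp_j\min(2,j|1-z|)\lesssim|1-z|^\alpha,
\]
so $\|AY\|\lesssim1$ and $\|G\|\lesssim1$. The identities $(I-R)Z=I-P$ and
$A\,PYP=P$ give $(I-R)G=I-AYP$, and thus
\[
(I-R(z))(AP+G)=I+YG .
\]
Multiplying on the left by $U(z)$ we get $\Delta\,(I+YG)=G-APYG$. The right
side has norm $\lesssim1$, and $\|YG\|\to0$ as $z\to1$. \eop

\begin{proposition}\label{compare}
$\|U_n-a_nP\|\lesssim n^{-1}$ and $a_n\lesssim n^{\alpha-1}$.
\end{proposition}

\pf Call {\sl monomial of degree} $k$ a product, in any order, of $k$ factors
each equal to $U(z)$ or $A(z)P$, at most one factor $\Delta(z)$, and any number
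of constant operators of norm at most $1$. By Lemma \ref{res}, the monomials of
degree $k$ have norm $\lesssim|1-z|^{-k\alpha}$, uniformly. Let
$c_k(n)<\infty$ be the supremum of the norms of their coefficients of $z^n$.
We claim that
\begin{equation}\label{claim}
c_k(n)\lesssim n^{k\alpha-1}\qquad\text{for each }k\ge0 .
\end{equation}
The cases $k=0$ and $k=1$ give the proposition.

If $k\alpha\ge1$, Cauchy's formula on the circle $|z|=1-1/n$ yields
\[
c_k(n)\lesssim\int_{-\pi}^{\pi}(n^{-1}+|\phi|)^{-k\alpha}\,d\phi
\lesssim n^{k\alpha-1}.
\]
For smaller $k$ we use downward induction. From $U=(I-R(z))^{-1}$ and
$A=(1-p(z))^{-1}$ we get
\[
zU'=\sum_jjz^j\,UR_jU,\qquad z(AP)'=\sum_jjz^j\,(AP)R_j(AP),
\]
and, by subtraction,
\[
z\Delta'=\sum_jjz^j\bigl(\Delta R_jU+(AP)R_j\Delta\bigr).
\]
So if $X$ is a monomial of degree $k$, then $zX'=\sum_jj\|R_j\|z^jX_j$, where
each $X_j$ is a sum of at most $k+2$ monomials of degree $k+1$. Comparing
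coefficients and using (\ref{claim}) for $k+1$,
\[
n\,c_k(n)\le(k+2)\sum_{j=1}^nj\|R_j\|\,c_{k+1}(n-j)
\lesssim\sum_{j=1}^nj^{-\alpha}(n-j+1)^{(k+1)\alpha-1}\lesssim n^{k\alpha}.
\]
This is (\ref{claim}) for $k$. \eop

\section{The scaling rate}

Let $-1<d\le0$, so that $\alpha=d+1$. Proposition \ref{compare} and
Lemma \ref{reduce} give $|\sigma_n(E)-a_n|\lesssim n^{-1}$ and
$a_n\lesssim n^d$. Since $d>-1$, part 1 of Theorem \ref{main} follows from the
next lemma.

\begin{lemma}
If $-1<d\le0$, then $a_n\gtrsim n^d$.
\end{lemma}

\pf Summing the second identity in (\ref{scalar}) gives
\begin{equation}\label{sums}
\Bigl(\sum_{i\le n}a_i\Bigr)\Bigl(\sum_{i\le n}t_i\Bigr)\ge n+1,
\end{equation}
so $\sum_{i\le n}a_i\gtrsim n^\alpha$. The equation $A'=A^2p'$ says that
$na_n=\sum_{i+j+k=n}a_i\,jp_j\,a_k$. We keep the terms with $i,k\le n/3$, in
which $jp_j\ge np_n/3C$ by (\ref{upper}), and obtain
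\begin{equation}\label{big}
a_n\gtrsim n^{2\alpha}p_n .
\end{equation}
For $d<0$ we conclude by (T) and (\ref{lower}).

Let $d=0$, where (T) is not assumed. Fix $\epsilon>0$ and put
$m=\lfloor n/2\rfloor$. Along those $n$ for which $nt_m>1-2^{-\epsilon}$,
(\ref{lower}) and (\ref{big}) give $a_n\ge a_ma_{n-m}\gtrsim1$. For the other
$n$, the walk jumps over the interval $[n-m,n]$ with probability at most
$nt_m\le1-2^{-\epsilon}$. Conditioning on its first point in that interval
gives $a_n\ge2^{-\epsilon}\min_{i\le m}a_i$. In both cases, for large $n$,
\[
n^\epsilon a_n\ge\min\Bigl(1,\ \min_{1\le i\le n/2}i^\epsilon a_i\Bigr).
\]
All the $a_i$ are positive, so $\inf_{n\ge1}n^\epsilon a_n>0$ by induction.
\eop

\section{The mixing rate}

Let $d>0$. Proposition \ref{compare} and Lemma \ref{reduce} give
$a_n-a_{n-1}\to0$. By (\ref{scalar}) and dominated convergence, $Ma_n\to1$.
Therefore the operators
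\[
H_n=U_n-P/M\qquad(n\in\mathbb Z)
\]
tend to $0$ in norm as $n\to+\infty$. This is all we need from Section 4.
Note that $H_n=-P/M$ for $n<0$.

\begin{lemma}\label{quad}
For all $m,n\ge0$,
\begin{equation}\label{CK}
H_{m+n+1}=\sum_{i,j\ge0}H_{n-j}\,R_{i+j+1}\,H_{m-i}.
\end{equation}
\end{lemma}

\pf Cut a word of sum $m+n+1$ at the letter where its partial sums first exceed
$m$. This gives
\[
\sum_{i,j\ge0}U_{n-j}R_{i+j+1}U_{m-i}=U_{m+n+1}.
\]
Next, $\sum_{i\ge0}R_{i+j+1}P=P-\sum_{k\le j}R_kP$. So, by (\ref{ren}),
\[
\sum_{i,j\ge0}U_{n-j}R_{i+j+1}P=\sum_{l=0}^nU_lP-\sum_{l=1}^nU_lP=P,
\]
and symmetrically $\sum_{i,j}PR_{i+j+1}U_{m-i}=P$. Finally
$\sum_{i,j}PR_{i+j+1}P=MP$. All these series converge absolutely because
$M<\infty$. The right side of (\ref{CK}) thus expands to
$U_{m+n+1}-2P/M+P/M$. \eop

\begin{proposition}\label{sharp}
If $t_n=O(n^{-\beta})$ with $\beta>1$, then
\[
\Bigl\|U_n-\frac{1+\hat\mu(\tau>n)}M\,P\Bigr\|
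+\Bigl|a_n-\frac{1+\hat\mu(\tau>n)}M\Bigr|
=O\Bigl(n^{-\beta}\sum_{k=1}^nk^{1-\beta}\Bigr).
\]
\end{proposition}

\pf Put $e_q=\sup_{k\ge q}\|H_k\|$. Given $N\ge4$, let $q=\lfloor N/4\rfloor$
and write $N=m+n+1$ with $m=\lfloor(N-1)/2\rfloor$, so that $n\ge m\ge2q-1$.
The terms of (\ref{CK}) fall into three groups.
\begin{itemize}
\item If $i>m$ and $j>n$, both outer factors equal $-P/M$. These terms add up
to exactly $M^{-2}\sum_{k>N}t_k\,P$.
\item If $i,j<q$, both outer factors have norm at most $e_q$. These terms
contribute at most $2KMe_q^2$.
\item Every other term has $i\ge q$ and $j\le n$, or $j\ge q$ and $i\le m$.
Summing first over the index which is at least $q$, we see that they
contribute at most $Ct_q\sum_{k=0}^Ne_k$.
\end{itemize}
Hence
\begin{equation}\label{key}
\Bigl\|H_N-\frac1{M^2}\sum_{k>N}t_k\,P\Bigr\|
\le Ce_q^2+Ct_q\sum_{k=0}^Ne_k .
\end{equation}
As the $e_k$ are bounded, this implies $e_{4q}\le Ce_q^2+Cq^{1-\beta}$. Since
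$e_q\to0$, the numbers $x_k=4^{k(\beta-1)}e_{4^k}$ satisfy
$x_{k+1}\le x_k/2+C$ for large $k$. They are therefore bounded, and
$e_q=O(q^{1-\beta})$.

Insert this bound in (\ref{key}). The estimate for $U_N$ follows, because
$\sum_{k>N}t_k=\mu(\tau>N)-t_N$ and
$N^{2-2\beta}\le N^{-\beta}\sum_{k=1}^Nk^{1-\beta}$. Lemma \ref{quad} and the
present argument hold unchanged with the scalars $a_n,p_j,1$ in place of
$U_n,R_j,P$, which gives the estimate for $a_N$. \eop

This is the error term of \cite{Go1}. By (\ref{upper}) we may take any
$\beta\in(1,d+1)$, so the error is $\lesssim n^{-d-\min(d,1)}$. By
Lemma \ref{reduce}, both $\mu_n(E)$ and $Ma_n-1$ differ from $\hat\mu(\tau>n)$
by an error of this size. Finally, (T) and (\ref{upper}) give
$\hat\mu(\tau>n)=M^{-1}\sum_{k\ge n}t_k\approx n^{-d}$, so the error is
negligible. This completes the proof of Theorem \ref{main}. \eop

\begin{remark}{\rm
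The error bound in part 2 was obtained without (T). By Lemma \ref{reduce}, the
theorem extends to $\mu(E\cap T^{-n}F)/(\mu(E)\mu(F))$, where only $E$ is
admissible and $F$ is any Borel set of positive measure on which $\tau$ is
bounded. For $d\le0$, monotonicity extends $\sigma_n(E)\sim a_n$ to every set
of positive measure which lies between admissible sets of arbitrarily close
measures.}
\end{remark}

\section{Appendix: the two corrections are necessary}

{\bf The conclusion implies (T).} Assume only Properties 1--3 and ergodic
degree $d\ne0$, so that (\ref{upper}) holds. Fix $\delta>0$. If $d>0$ and
$\hat\mu(\tau>n)\approx n^{-d}$, then $\sum_{k\ge n}t_k\gtrsim n^{-d}$, while
$\sum_{k>n^{1+\delta}}t_k\lesssim n^{-d(1+\delta)}$. If $d<0$ and
$a_n\approx n^d$, then $\sum_{k\le n^{1+\delta}}t_k\gtrsim n^{-d(1+\delta)}$ by
(\ref{sums}), while $\sum_{k<n}t_k\lesssim n^{-d}$. In both cases
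\[
n^{1+\delta}t_n\ge\sum_{n\le k\le n^{1+\delta}}t_k\gtrsim n^{-d}.
\]
Since $\delta$ is arbitrary, (T) follows.

\medskip\noindent
{\bf The hypotheses of \cite{Is} do not imply (T).} Given $d>-1$, put
$N_k=2^{4^k}$ and
\[
p_n=c\sum_{k\ge0}N_k^{-d-2}e^{-n/N_k}\qquad(n\ge1),
\]
where $c$ makes the total mass $1$. This sequence is decreasing and log-convex,
and $p_{n+1}/p_n\to1$. With $p_0=1$, the potential equal to
$\log(p_n/p_{n-1})$ on $A_n$ is an instance of Example 1 of \cite{Is}, and
$\rho(A_n)=p_n$. For $\gamma\ge0$ the moment $\sum n^\gamma p_n$ is comparable
to $\sum_kN_k^{\gamma-d-1}$, so the ergodic degree is $d$. But at $n=N_k^2$ we
have $t_n=O(e^{-N_k}+N_{k+1}^{-d-1})=O(n^{-2(d+1)})$.

\medskip\noindent
{\bf The conclusion never holds for all Borel subsets of $A_1$.} Take any
system satisfying the hypotheses of Theorem \ref{main}.

If $d\le0$, then $M=\infty$. As $a_n-a_{n-1}\to0$, (\ref{scalar}) gives
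$a_n\to0$, and hence $\sigma_n(A_1)\to0$. Choose $n_k\to\infty$ with
$\sum_k\sigma_{n_k}(A_1)<1=\mu(A_1)$. The set
$E=A_1\setminus\bigcup_kT^{-n_k}A_1$ has positive measure, and
$\sigma_{n_k}(E)=0$ for all $k$. This obstruction goes back to \cite{HK} and is
pointed out in \cite{MT}.

If $d>0$ we use a category argument. Put
$\Gamma_n(B)=\hat\mu(B\cap T^{-n}B)-\hat\mu(B)^2$. The Borel subsets of $A_1$,
modulo null sets, form a complete metric space under $\mu(B\triangle B')$. In
this space the admissible sets are dense and each $\Gamma_n$ is continuous.

Let $F\subset E\subset A_1$ be admissible, with $u=\hat\mu(E)<1$ and
$v=\hat\mu(F)$, and put $E_n=E\setminus(F\cap T^{-n}F)$. By the uniformity in
Lemma \ref{reduce}, admissible events at times $0,n,2n$ are asymptotically
independent. Therefore
\[
\Gamma_n(E_n)\longrightarrow(u^2-uv^2-v^2+v^3)-(u-v^2)^2=v^2(u-1+v-v^2).
\]
If $F$ is a small cylinder, this limit is negative and $E_n$ is close to $E$.
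So for every $k$ the open set $\bigcup_{n\ge k}\{\Gamma_n<0\}$ is dense. By
Baire's theorem, some Borel set $B\subset A_1$ has $\mu_n(B)<0$ for infinitely
many $n$.

\end{document}
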